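\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\barA}{\overline A}
\newcommand{\vp}{v_\pi}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\Tr}{Tr}

\title[Euler trace congruences via Witt coordinates]
{Euler Trace Congruences over Local Fields via Witt Coordinates}
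\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $K$ be a $p$-adic field whose residue field has $q$ elements.
Tao and Guo computed the least valuation of
$\Tr(A^{q^r})-\Tr(A^{q^{r-1}})$ as $A$ runs over the integral lifts
of a given residual matrix. We give a shorter proof of their formulas,
for nilpotent and nonnilpotent classes and including all exceptional
cases. It rests on one product expansion of $\det(I-tA)$, in which the
uniformizer is treated as a second variable. The three nilpotent
exceptions are handled as a single family, and the nonnilpotent case
reduces to the binomial theorem.
\end{abstract}
\maketitle

\section{Introduction}
The Euler congruence for matrices says that $p^r$ divides
$\Tr(A^{p^r})-\Tr(A^{p^{r-1}})$ whenever $A$ is a square integer
matrix, $p$ is prime, and $r\ge1$. A classical explanation is that
there are integers $w_i$ with
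\[
 \det(I-tA)=\prod_{i\ge1}(1-w_it^i),\qquad
 \Tr(A^M)=\sum_{i\mid M}i\,w_i^{M/i},
\]
so that Euler's theorem for integers applies term by term. The $w_i$
are the coordinates of a big Witt vector, and the traces are its ghost
components; see Hazewinkel \cite[\S9]{Hazewinkel}.

The congruence goes back to J\"anichen and Schur and was taken up again
by Arnold \cite{Arnold}; Mazur and Petrenko \cite{MazurPetrenko} give
the history. Deligne \cite{Deligne} proved a version over Witt vectors,
and Steinlein \cite{Steinlein} gave a proof by cyclic permutations.
In the ramified setting, Keating \cite{Keating} studied the related
problem of the least valuation of an elementary symmetric function on
an ideal of a totally ramified extension. Recently Tao and Guo
\cite{TaoGuo} found the best modulus in the Euler congruence over any
$p$-adic field, for every residual similarity class. Our purpose is to
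give a simpler proof of their result, which we now state.

Let $\OO$ be the ring of integers of a finite extension $K$ of $\QQ_p$,
let $\pi$ be a uniformizer, and let $\OO/\pi\OO=\FF_q$ with $q=p^f$.
The valuation $\vp$, on $K$ and on its unramified extensions, satisfies
$\vp(\pi)=1$, and $v_p$ is the usual valuation on $\ZZ$. A bar denotes
reduction modulo $\pi$. A \emph{lift} of $\barA\in M_m(\FF_q)$ is a
matrix in $M_m(\OO)$ whose reduction is similar to $\barA$. For $r\ge1$
put
\[
 D_r(A)=\Tr(A^{q^r})-\Tr(A^{q^{r-1}}),\qquad
 E_r=E_r(K,\barA)=\min_{A\text{ a lift of }\barA}\vp(D_r(A)).
\]
Throughout, $e=\vp(p)$, $u=p/\pi^e$, $\eta=\overline u$, $n=f(r-1)$,
and $N=p^n$. Set
\[
 C_n=\min_{0\le i\le n}\{p^i+e(n-i)\},\qquad
 L_{h,e}(n)=\min_{\lceil N/h\rceil\le k\le N}\{k+e(n-v_p(k))\}
 \quad(h\ge1),
\]
and $L_{0,e}(n)=+\infty$. We denote by $J_\lambda$ the nilpotent Jordan
matrix with block sizes $\lambda_1\ge\lambda_2\ge\cdots$, the sequence
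being continued by zeros.

\begin{theorem}[{\cite[Theorem 1.1]{TaoGuo}}]\label{thm:nil}
Let $\barA=J_\lambda$ and $r\ge1$. If none of the conditions
\textup{(I)--(III)} of Section~\ref{sec:nil} holds, then
$E_r=L_{\lambda_1,e}(n)$. Otherwise
\begin{equation}\label{eq:answer}
 E_r-L_{\lambda_1,e}(n)=
 \begin{cases}
 1,&\textup{(I)},\ e=1,\\
 \min\{2e,\vp(u^2+1+\pi^{3e/2}u^4)\},&\textup{(I)},\ e\ge2,\\
 \min\{e/3,\vp(u^4+1)\},&\textup{(II)},\\
 \min\{2e/(p-1),\vp(u^2+1)\},&\textup{(III)}.
 \end{cases}
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{TaoGuo}}]\label{cor:power}
If $\barA=J_\lambda$ with $\lambda_1=p^s$, then
$E_r=\min_{0\le j\le\min(s,n)}\{ej+p^{n-j}\}$.
\end{corollary}

For arbitrary $\barA$, let $h_0$ be the size of its largest Jordan block
with eigenvalue zero, and let $h_0=0$ if $\barA$ is invertible.

\begin{theorem}[{\cite[Theorem 1.3]{TaoGuo}}]\label{thm:non}
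If $\barA$ is not nilpotent, then $E_r=C_n$ unless there are integers
$a,b\ge0$ with
\begin{equation}\label{eq:exception}
 f=1,\quad e=(p-1)p^a,\quad n=a+b+1,\quad
 \barA^{p^b-1}\bigl(\barA^{p-1}+\eta^{-1}I\bigr)^{p^b}=0.
\end{equation}
\end{theorem}

Suppose that $f=1$ and $e=(p-1)p^a$. Put $c=-\eta^{-1}$, and let $\zeta$
be the Teichm\"uller lift of a root of $T^{p-1}-c$. The extension
$K'=K(\zeta)$ is unramified, and its degree is the order of $c$ in
$\FF_p^\times$. Choose an integer $\beta$ of $K'$ whose residue generates
a normal basis of the residue field over $\FF_p$, and define
\begin{equation}\label{eq:rho}
 \rho_K=
 \begin{cases}
 \min\bigl\{p^a,\
 \vp\bigl(\Tr_{K'/K}(\zeta((1+\pi\beta)^{p^{a+1}}-1))\bigr)-p^{a+1}\bigr\},
   &p>2,\\
 1,&p=2,\ a=0,\\
 \min\bigl\{3e/2,\ \vp((1+\pi)^{2e}-1)-2e\bigr\},&p=2,\ a\ge1.
 \end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{TaoGuo}}]\label{thm:exact}
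If $\barA$ is not nilpotent and \eqref{eq:exception} holds, then
\[
 E_r=\min\{C_n+\rho_K,\ L_{h_0,e}(n)\}>C_n.
\]
In particular, $E_r=C_n+\rho_K$ for invertible $\barA$. The integer
$\rho_K$ is positive and does not depend on $\zeta$, $\beta$, or $\pi$.
\end{theorem}

In every case the proof exhibits a lift with $\vp(D_r(A))=E_r$.

We use Witt coordinates in two variables, one of which stands for $\pi$.
For a nilpotent class they express $\Tr(A^N)$ as a sum of pure powers
indexed by lattice points, and $L_{h,e}(n)$ is the termwise lower bound.
An identity for $1-U-V$ supplies the extremal lifts. The cancellation in
cases (I)--(III) comes from the periodicity modulo $p^2$ of the
coefficients of a rational function, a classical phenomenon
\cite{Ward}. These two observations replace the cyclic words,
multinomial valuations, Newton polygons, closed walks, and separate
endpoint calculations of \cite{TaoGuo}, while a single inequality
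replaces the case search that leads to (I)--(III). For nonnilpotent
classes the same expansion makes the logarithm and its remainder
estimates unnecessary. It also gives the closed formula
$\rho_K=\min\{p^a,\vp(u^{p-1}-1)\}$ for odd $p$.

Several ideas are retained from \cite{TaoGuo}. Propositions
\ref{prop:lifts} and \ref{prop:primary} are in substance their
preliminary reductions, the first being related to work of Rybakov
\cite{Rybakov}. Also theirs are the grading by what we call the defect,
the trinomial test at a minimizer of largest defect together with the
comparison with neighbouring minimizers, the use of unramified
extensions for repeated blocks, and the choice of generators for the
principal units when $p=2$. Everything we use from that paper is proved
again here.

Section~\ref{sec:prelim} introduces the product expansion and describes
the lifts of a class. Section~\ref{sec:nil} treats nilpotent classes,
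and Section~\ref{sec:non} treats the others.
Section~\ref{sec:field} applies the closed formula for $\rho_K$.

\section{Preliminary results}\label{sec:prelim}
We call the pair $(k,i)$ the \emph{exponent} of the monomial $y^kt^i$.

\begin{lemma}\label{lem:product}
Let $S$ be a commutative ring. Every $P\in1+tS[y][[t]]$ has a unique
expansion
\[
 P=\prod_{k\ge0,\ i\ge1}(1-W_{k,i}\,y^kt^i),\qquad W_{k,i}\in S,
\]
with finitely many nontrivial factors for each $i$. The coordinates
$W_{k,i}$ vanish outside the additive semigroup generated by the
exponents occurring in $P-1$. If $S=\OO$ and $\det(I-tA)=P(\pi,t)$, then
\begin{equation}\label{eq:ghost}
 \Tr(A^M)=\sum_{i\mid M}\sum_k i\,(\pi^kW_{k,i})^{M/i}\qquad(M\ge1).
\end{equation}
\end{lemma}
\begin{proof}
Once the factors of $t$-degree less than $i$ have been divided out, the
quotient is congruent to $1-\sum_kW_{k,i}y^kt^i$ modulo $t^{i+1}$. This
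determines the coordinates recursively, and the divisions introduce no
exponent outside the semigroup. Applying $-t\,\frac{d}{dt}\log$ gives
\eqref{eq:ghost}.
\end{proof}

By uniqueness, the expansion commutes with ring homomorphisms. In
particular, the residues of the coordinates depend only on $P$ modulo
$\pi$. For a trinomial, the first coordinates can be written down.

\begin{lemma}\label{lem:trinomial}
Let $P=1-U-V$, where $U$ and $V$ are terms of positive $t$-degree with
coefficients $\alpha,\beta$ and exponents $\ba,\bb$. Let $\psi$ be a
linear form with $\psi(\ba)=0<\psi(\bb)$. Then $W_\ba=\alpha$ and
$W_{l\ba+\bb}=\alpha^l\beta$ for $l\ge0$, while $W_\bc=0$ for every other
$\bc$ with $\psi(\bc)\le\psi(\bb)$.
\end{lemma}
\begin{proof}
We have
\[
 1-U-V=(1-U)\Bigl(1-\sum_{l\ge0}U^lV\Bigr)
      =(1-U)\prod_{l\ge0}(1-U^lV)\cdot P_1
\]
with $P_1\in1+V^2\ZZ[[U,V]]$. By Lemma~\ref{lem:product}, the exponents
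of the nontrivial factors of $P_1$ satisfy $\psi\ge2\psi(\bb)$.
\end{proof}

Next we identify the polynomials that come from lifts of $J_\lambda$.
Put $\Lambda_k=\lambda_1+\cdots+\lambda_k$. A pair $(k,i)$ of positive
integers is \emph{admissible} if $i\le\Lambda_k$. A polynomial
$P\in\OO[y,t]$ is \emph{admissible} if every exponent in $P-1$ is.

\begin{proposition}\label{prop:lifts}
As $A$ runs over the lifts of $J_\lambda$, the polynomial $\det(I-tA)$
runs over all $P(\pi,t)$ with $P$ admissible.
\end{proposition}
\begin{proof}
After conjugation, a lift has the form $J_\lambda+\pi X$. Take
$P=\det(I-t(J_\lambda+yX))$, so that $P(0,t)=P(y,0)=1$. The coefficient
of $y^k$ in $\det(TI-J_\lambda-yX)$ is a linear combination of minors of
order $m-k$ of $TI-J_\lambda$. The nontrivial invariant factors of this
matrix over $K[T]$ are the $T^{\lambda_i}$, so these minors are divisible
by $T^{m-\Lambda_k}$. Hence $P$ is admissible.

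Conversely, let $c_i$ be the least $k$ with $i\le\Lambda_k$. For
admissible $P$ we can write $P(\pi,t)=1-\sum_{i=1}^m\pi^{c_i}x_it^i$ with
$x_i\in\OO$. Let $A$ have first row $(\pi x_1,\ldots,\pi x_m)$,
subdiagonal entries $A_{i+1,i}=\pi^{c_{i+1}-c_i}$, and zeros elsewhere.
It is a lift of $J_\lambda$, and expansion along the first row gives
$\det(I-tA)=P(\pi,t)$.
\end{proof}

A general class is reduced to nilpotent ones by means of the function
$\Psi_M(X)=\Tr((I-X)^M-I)$.

\begin{proposition}\label{prop:primary}
Let $\barA_g$ be the primary part of $\barA$ belonging to a monic
irreducible factor $g$ of its characteristic polynomial. Then
$E_r(K,\barA)=\min_gE_r(K,\barA_g)$. For $g\ne T$, let $\zeta$ be the
Teichm\"uller lift of a root of $g$, let $K'=K(\zeta)$, and let $\lambda$
be the Jordan partition of $\barA$ at $\overline\zeta$. The values of
$D_r$ on the lifts of $\barA_g$ are exactly the elements
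\begin{equation}\label{eq:primary}
 \Tr_{K'/K}\bigl(\zeta^{qN}\Psi_{qN}(X)-\zeta^N\Psi_N(X)\bigr),
\end{equation}
where $X$ is a lift of $J_\lambda$ over the ring of integers $\OO'$ of $K'$.
\end{proposition}
\begin{proof}
By Hensel's lemma and the Chinese remainder theorem, every lift is a
direct sum of lifts of the primary parts. Over $\OO'$, a lift of
$\barA_g$ splits in the same way into Galois conjugate summands, and the
summand belonging to $\overline\zeta$ is $\zeta(I-X)$ for a lift $X$ of
$J_\lambda$. Conversely, restriction of scalars turns any such
$\zeta(I-X)$ into a lift of $\barA_g$. Since $\zeta^{qN}$ and $\zeta^N$
are conjugate over $K$, we obtain \eqref{eq:primary}. Each primary part
has a lift with $D_r=0$: take $X=J_\lambda$ if $g\ne T$, and the Jordan
matrix itself if $g=T$. As $D_r$ is additive on direct sums, the first
assertion follows.
\end{proof}

Finally, for integers $x,x'$ of an unramified extension of $K$,
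\begin{equation}\label{eq:powers}
 x\equiv x'\pmod\pi\quad\Longrightarrow\quad
 \vp\bigl(x^{p^i}-x'^{\,p^i}\bigr)\ge\min\{p^i,\ pe/(p-1)\}.
\end{equation}
This follows by induction, because taking $p$th powers turns a congruence
modulo $\pi^\gamma$ into one modulo $\pi^{\min(p\gamma,\gamma+e)}$.

\section{Nilpotent residual matrices}\label{sec:nil}
In this section $\barA=J_\lambda$, $h=\lambda_1$, and $L=L_{h,e}(n)$.
Let $t_h$ be the number of parts equal to $h$. The three exceptional
conditions involve integers $s,v\ge0$ and $\nu=n-s-v$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\Roman{enumi})}}
\item $q=2$, $e=2^v$, $h=3\cdot2^s$, and $t_h=1$; $\nu\ge6$ is even;
$s\le\nu-5$, with $\lambda_2\le h-2$ in case of equality.
\item $q\in\{2,4\}$, $e=3\cdot2^v$, $\eta=1$, $h=5\cdot2^s$, and
$ft_h\le2$; $\nu\ge12$ is divisible by $4$; $s\le\nu-9$, with
$\lambda_2\le h-2$ in case of equality.
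\item $q=p\equiv1\pmod4$, $e=(p-1)p^v/2$, $\eta^2=-1$, $h=(p+1)p^s$, and
$t_h=1$; $\nu\ge5$ is odd; $s\le\nu-4$.
\end{enumerate}

The \emph{defect} of a pair is the linear form $\delta(k,i)=hk-i$. It is
nonnegative on admissible pairs. A \emph{node of level $j$} is a pair
$(k,p^j)$ with $0\le j\le n$ and defect $\delta\ge0$. Its \emph{cost} is
\begin{equation}\label{eq:cost}
 ej+kp^{n-j}=N/h+ej+\delta p^{n-j}/h.
\end{equation}
If a lift $A$ corresponds to the admissible polynomial $P$, then
\eqref{eq:ghost} becomes
\begin{equation}\label{eq:nodes}
 \Tr(A^N)=\sum_{\text{nodes }\bc=(k,p^j)}
 u^j\,\pi^{\operatorname{cost}(\bc)}\,W_\bc^{\,p^{n-j}}.
\end{equation}

\begin{lemma}\label{lem:bound}
The least cost of a node is $L$. Every lift satisfies
$\vp(\Tr(A^N))\ge L$ and $\vp(\Tr(A^{qN}))\ge L+N/h$.
\end{lemma}
\begin{proof}
A candidate $k$ in the definition of $L$ gives the node $(k/p^{n-j},p^j)$,
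where $j=n-v_p(k)$, of cost $k+e(n-v_p(k))$. Conversely, a cheapest node
$(k,p^j)$ has $k\le p^j$, and $kp^{n-j}$ is a candidate whose value is at
most its cost. This proves the first assertion, and \eqref{eq:nodes}
gives the first bound.

The terms of \eqref{eq:ghost} for $M=qN$ have valuation at least
$ej+qkp^{n-j}\ge N/h+(ej+kp^{n-j})$, where $hk\ge p^j$. The expression in
parentheses is at least $L$ if $j\le n$, and at least
$en+\lceil N/h\rceil\ge L$ if $j>n$.
\end{proof}

The smaller Jordan blocks enter only through one number. Put
$\kappa=t_h+1$ if $\lambda_{t_h+1}=h-1$, and $\kappa=t_h$ otherwise.
Then $hk-\Lambda_k$ is at most $1$ for $k\le\kappa$ and at least
$k-\kappa+1$ for $k>\kappa$. Consequently, for a pair $(k,i)$ of positive
integers with defect $\delta\ge1$,
\begin{equation}\label{eq:kappa}
 k\le\kappa\ \Longrightarrow\ (k,i)\text{ is admissible}
 \ \Longrightarrow\ k\le\kappa\delta.
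\end{equation}
With this notation the three exceptions take a common form.

\begin{lemma}\label{lem:uniform}
One of \textup{(I)--(III)} holds if and only if there are integers
$j\ge s\ge0$ and $\mu$, with $\mu=1$ or $\mu=p=2$, such that $d=p^\mu+1$
and $H=p^s$ satisfy
\begin{gather}
 h=dH,\qquad 2\mu e=(p^\mu-1)p^{n-j-2\mu},\qquad
 \eta^{2\mu}=-1,\qquad ft_h\le\mu,\label{eq:E1}\\
 \ell:=(p^{j-s}+1)/d\ \text{ is an integer greater than }\kappa H.
 \label{eq:E2}
\end{gather}
\end{lemma}
\begin{proof}
For $(p,\mu)=(2,1)$, for $(p,\mu)=(2,2)$, and for odd $p$, condition
\eqref{eq:E1} restates the conditions on $q,e,\eta,h,t_h$ in (I), (II),
and (III), with $j-s$ equal to $\nu-3$, $\nu-6$, and $\nu-2$,
respectively. The number $\ell$ is an integer exactly when $j-s$ is an
odd multiple of $\mu$, which is the congruence imposed on $\nu$. The
inequality $\ell>\kappa H$ means
\begin{equation}\label{eq:size}
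 p^{j-s}\ge\kappa dH.
\end{equation}
In the three cases $\kappa$ is at most $2$, $3$, and $2$, and
\eqref{eq:size} reads
\[
 2^{\nu-3-s}\ge3\kappa,\qquad 2^{\nu-6-s}\ge5\kappa,\qquad
 p^{\nu-2-s}\ge(p+1)\kappa.
\]
Since $\kappa=1$ exactly when $\lambda_2\le h-2$, these are the stated
conditions on $s$ and $\lambda_2$. Together with the congruences, they
imply the lower bounds on $\nu$.
\end{proof}

When $h=dH$ as in \eqref{eq:E1}, \emph{every node has defect at least $H$}.
Indeed, the defect is a nonzero multiple of $H$ at the levels from $s$
on, and exceeds $h-H$ at lower levels.

We first show that the bound $L$ is attained outside this family.

\begin{proposition}\label{prop:necessary}
If $E_r>L$, then the conditions of Lemma~\ref{lem:uniform} hold.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:bound}, the sum \eqref{eq:nodes} has valuation greater
than $L$ for every admissible $P$. In particular, no cheapest node
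$(k,p^j)$ is admissible, as one sees from $P=1-y^kt^{p^j}$.

\emph{Two cheapest nodes.}
Let $\Delta$ be the largest defect of a cheapest node. We have
$\Delta<h$, since otherwise $k$ could be lowered. Also $\Delta>0$: a node
of defect zero forces $h$ to be a power of $p$, and by \eqref{eq:cost}
the cheapest such node is $(1,h)$, which is admissible.

Let $1\le g\le t_h$. Over the unramified extension of degree $g$, take a
lift of one Jordan block of size $h$ with
$P=1-\alpha yt^h-\beta yt^{h-\Delta}$. Restricting scalars and adjoining
the remaining Jordan blocks gives a lift of $J_\lambda$. By
\eqref{eq:nodes} and Lemma~\ref{lem:trinomial} with $\psi=\delta$,
\begin{equation}\label{eq:test}
 \sum_{(k,p^j)}\eta^j\,
 \bigl(\Tr_{\FF_{q^g}/\FF_q}(\alpha^{k-1}\beta)\bigr)^{p^{n-j}}=0
 \qquad(\alpha,\beta\in\FF_{q^g}),
\end{equation}
the sum being over the cheapest nodes of defect $\Delta$. There are at
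most two of these, because \eqref{eq:cost} is strictly convex in $j$ when
$\delta=\Delta$. The choice $g=\alpha=\beta=1$ shows that there are
exactly two, say $(\ell,p^j)$ and $(\ell',p^{j+\tau})$ with $\tau\ge1$,
and that $\eta^\tau=-1$. The choice $g=\alpha=1$ then shows that the two
power maps in \eqref{eq:test} agree on $\FF_q$. Thus
$(\alpha^{\ell-1}-\alpha^{\ell'-1})\beta$ always has trace zero, and
$g=t_h$ gives
\begin{equation}\label{eq:divides}
 q^{t_h}-1\ \bigm|\ \ell'-\ell=p^j(p^\tau-1)/h.
\end{equation}

\emph{The value of $\tau$.}
Put $M=p^\tau\ell-\ell'=(p^\tau-1)\Delta/h$. Equality of the two costs
says that $e\tau=Mp^{n-j-\tau}$, and \eqref{eq:divides} shows that $p-1$
divides $M$. Choose $0\le\gamma\le p-1$ with $p\mid\ell'+\gamma$. The node
$((\ell'+\gamma)/p,\,p^{j+\tau-1})$ has cost
$L+(\gamma-M/\tau)p^{n-j-\tau}$ and defect $(\Delta+\gamma h)/p$. If
$M\ge\tau(p-1)$, then $\gamma=p-1$ and this is a cheapest node of defect
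greater than $\Delta$. Therefore $M\le(\tau-1)(p-1)$.

Write $h=dH$ with $H=p^s$ and $p\nmid d$. By \eqref{eq:divides}, $s\le j$
and $p^\tau\equiv1\pmod d$. Moreover $\Delta=\epsilon H$, where
$\epsilon=d\ell-p^{j-s}$ is positive and prime to $d$. Put
$\mu=\lfloor\tau/2\rfloor$, and choose $i\equiv j-s\pmod\tau$ with
$|i|\le\mu$. Then $d$ divides $\epsilon+p^i$ if $i\ge0$, and divides
$\epsilon p^{-i}+1$ if $i<0$. In either case $d\le\epsilon(p^\mu+1)$, so
\begin{equation}\label{eq:squeeze}
 \frac{p^\tau-1}{p^\mu+1}\le\frac{(p^\tau-1)\epsilon}{d}=M
 \le(\tau-1)(p-1).
\end{equation}
For $\tau=2\mu+1$ the left side would exceed $p(p^\mu-1)\ge2\mu(p-1)$.
Hence $\tau=2\mu$, and \eqref{eq:squeeze} gives
$1+p+\cdots+p^{\mu-1}\le2\mu-1$. This forces $\mu=1$ or $\mu=p=2$, with
equality throughout \eqref{eq:squeeze}. Thus $\epsilon=1$, $d=p^\mu+1$,
and $M=p^\mu-1$. Now \eqref{eq:divides} says that $q^{t_h}-1$ divides
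$p^\mu-1$. We have obtained \eqref{eq:E1} and $\ell=(p^{j-s}+1)/d$. In
particular $j>s$, so $p\nmid\ell$.

\emph{The inequality $\ell>\kappa H$.}
Since $\Delta=H$ is the least possible defect, our two nodes are the only
cheapest ones. Let $\ba=(\kappa,h\kappa-1)$, which is admissible by
\eqref{eq:kappa}. If $\ell=\kappa H$, then $H=1$ and $(\ell,p^j)=\ba$, a
contradiction. Suppose that $\ell<\kappa H$, and write
$(\ell,p^j)=l\ba+\bb$ with the first entry of $\bb$ in $[1,\kappa]$.
Then $0\le l<H$, so $\bb$ has defect $H-l\in[1,h)$ and is admissible by
\eqref{eq:kappa}. The form $\psi=\kappa\delta-k$ satisfies
\[
 \psi(\ba)=0<\psi(\bb)=\kappa H-\ell,\qquad
 \psi(\ell',p^{j+\tau})=\kappa H-\ell'<\psi(\bb).
\]
By Lemma~\ref{lem:trinomial} with $\alpha=\beta=1$, some admissible
trinomial has coordinate $1$ at the first cheapest node and $0$ at the
second. For it \eqref{eq:nodes} has valuation $L$, again a contradiction.
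\end{proof}

Until Theorem~\ref{thm:nil} is proved, assume the conditions of
Lemma~\ref{lem:uniform}. The next lemma is the source of the cancellation.

\begin{lemma}\label{lem:periodic}
Let $P$ be admissible. As $\bc$ runs over the nodes of defect $H$ and
level at least $j$, the residues of $W_\bc$ and of $W_{p\bc}$ remain
constant.
\end{lemma}
\begin{proof}
Only $P$ modulo $\pi$ matters. We may therefore assume that its
coefficients are Teichm\"uller representatives and work in the unramified
ring $\OO_0\subseteq\OO$ with residue field $\FF_q$. Put $Z=yt^h$ and
$z=t^{-1}$, so that $y^kt^i=Z^kz^{\delta(k,i)}$, and write
$P=\sum_{\delta\ge0}P_\delta(Z)z^\delta$. Then $P_0(0)=1$,
$\deg P_0\le t_h$, and the leading coefficient of $P_0$ is a unit. By
\eqref{eq:kappa}, $\deg P_\delta\le\kappa\delta$ for $\delta\ge1$.

Let $G=\sum_kG_kZ^k$ be the coefficient of $z^{pH}$ in
$-Z(\partial P/\partial Z)/P$. It is a sum of fractions
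\[
 \pm ZP_{\delta_0}'P_{\delta_1}\cdots P_{\delta_l}\big/P_0^{\,l+1},\qquad
 \delta_0+\cdots+\delta_l=pH,\quad \delta_1,\ldots,\delta_l\ge1,
\]
each of degree at most $\kappa pH$. Thus, with $Q=P_0^{\,pH+1}$, the
product $QG$ is a polynomial of degree at most $\deg Q+\kappa pH$.

Put $R=p^{j-s}(p^\mu-1)$. Since $ft_h\le\mu\le2$, the roots of
$\overline Q$ lie in $\FF_{p^\mu}^\times$. By \eqref{eq:size}, their
multiplicities are at most $t_h(pH+1)\le\kappa dH\le p^{j-s}$. Hence
$Z^R\equiv1$ modulo $(p,Q)$, and so $Z^{pR}\equiv1$ modulo $(p^2,Q)$.
It follows that $(1-Z^{pR})G$ is congruent modulo $p^2$ to a polynomial
of degree at most $pR+\kappa pH$. Therefore
\begin{equation}\label{eq:period}
 G_{p(k+R)}\equiv G_{pk}\pmod{p^2}\qquad(k>\kappa H).
\end{equation}

The nodes in question are $\bc=(k,p^{j+i})$ with $i\ge0$, $2\mu\mid i$,
and $k=\ell+p^{j-s}(p^i-1)/d$. Thus $k\ge\ell>\kappa H$ and
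$k\equiv\ell\pmod R$. Here $p\nmid\ell$, and $p^2\mid R$ by
\eqref{eq:size}. Since the entries of $\bc$ are coprime, the product
expansion gives
\[
 G_{pk}=k\,(W_\bc^{\,p}+pW_{p\bc}).
\]
By \eqref{eq:period}, $W_\bc^{\,p}+pW_{p\bc}$ is constant modulo $p^2$.
Hence $W_\bc$ is constant modulo $p$. Then $W_\bc^{\,p}$ is constant modulo
$p^2$, and so $W_{p\bc}$ is constant modulo $p$.
\end{proof}

It remains to list the nodes of low cost. In cases (I), (II), and (III),
let $\Gamma$ be $2e$, $e/3$, and $2e/(p-1)$, so that $p^{n-j}$ is
$4\Gamma$, $64\Gamma$, and $p^2\Gamma$. Write $[i,\epsilon]$ for the node
of level $j+i$ and defect $\epsilon H$. By \eqref{eq:cost}, its cost
exceeds that of $[0,1]=(\ell,p^j)$ by
\[
 \phi(i,\epsilon)=ei+p^{n-j}(\epsilon p^{-i}-1)/d.
\]

\begin{lemma}\label{lem:table}
The nodes with $\phi\le\Gamma$ are those in the following table, except
that in \textup{(I)} with $e=1$ the level $j+4$ does not occur. In
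particular, $[0,1]$ has cost $L$.
\begin{center}\upshape\small
\begin{tabular}{@{}ccccc@{}}\toprule
Case&$\phi=0$&$\phi=\Gamma/2$&$\phi=3\Gamma/4$&$\phi=\Gamma$\\\midrule
(I)&$[0,1],\ [2,1]$&$[1,2],\ [3,2]$&$[4,1]$&$[2,4],\ [4,4],\ [3,5]$\\
(II)&$[0,1],\ [4,1]$&&&$[3,3]$\\
(III)&$[0,1],\ [2,1]$&&&$[2,p+2]$\\\bottomrule
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Every node has $\epsilon\ge1$. The convex function $\phi(i,1)$ vanishes at
$i=0$ and $i=2\mu$. It exceeds $\Gamma$ at $i=-2,5$ in (I), at $i=-1,5$ in
(II), and at $i=-1,3$ in (III), where $p\ge5$. Only the integers $i$
strictly between these values need be examined. For them $\epsilon$ runs
over the positive integers congruent to $p^i$ modulo $d$, and the least
choices give the following successive values of $\phi/\Gamma$:
\[
 \text{(I)}\ \ \tfrac72,\,0,\,\tfrac12,\,0,\,\tfrac12,\,\tfrac34;\qquad
 \text{(II)}\ \ 0,\,3,\,6,\,1,\,0;\qquad
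 \text{(III)}\ \ 0,\,\tfrac{p-1}2,\,0.
\]
Adding $d$ to $\epsilon$ adds $p^{n-j-i}$ to $\phi$. This gives the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Outside (I)--(III), the theorem follows from Lemmas~\ref{lem:bound} and
\ref{lem:uniform} and Proposition~\ref{prop:necessary}. In the
exceptional cases put $\Theta=1+u^{2\mu}$, except that
$\Theta=1+u^2+\pi^{3e/2}u^4$ in (I) with $e\ge2$. The claim is that
$E_r=L+\min\{\Gamma,\vp(\Theta)\}$. This includes (I) with $e=1$, where
$u\in\ZZ_2^\times$ and $\Theta\equiv2\pmod4$. Since
$N/h\ge p^{n-j}>\Gamma$ by \eqref{eq:size}, Lemma~\ref{lem:bound} allows
us to ignore $\Tr(A^{qN})$.

Modulo $\pi^{L+\Gamma}$, only the nodes with $\phi<\Gamma$ contribute to
\eqref{eq:nodes}. Each of them satisfies $\phi+p^{n-j-i}\ge\Gamma$, and
$pe/(p-1)\ge\Gamma$. By \eqref{eq:powers}, their coordinates may be
replaced by Teichm\"uller representatives. By Lemma~\ref{lem:periodic},
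these have a common value $\omega$ at the nodes with $\epsilon=1$. In (I)
they also have a common value $\omega'$ at $[1,2]$ and $[3,2]$, the
doubles of $[0,1]$ and $[2,1]$. Put $\omega'=0$ in (II) and (III). As
$f$ divides $2\mu$, we find
\begin{equation}\label{eq:main}
 \pi^{-L}\Tr(A^N)
 \equiv u^j\bigl(\omega^{p^{n-j}}\Theta+p\omega'(1+u^2)\bigr)
 \equiv u^j\bigl(\omega^{p^{n-j}}+p\omega'\bigr)\Theta
 \pmod{\pi^\Gamma}.
\end{equation}
This is the lower bound.

For attainment, let $\ba=(1,h)$, which is not a node. Any node $\bc$ can be
written as $l\ba+\bb$ with $l\ge0$ and the second entry of $\bb$ in
$[1,h]$. Then $\bb$ is admissible. Lemma~\ref{lem:trinomial}, with
$\psi=\delta$ and $\alpha=\beta=1$, gives an admissible trinomial whose
coordinate is $1$ at $\bc$ and $0$ at all nodes of smaller defect.
If $\vp(\Theta)<\Gamma$, take $\bc=[0,1]$. Then $\omega=1$, and
\eqref{eq:main} gives the valuation $L+\vp(\Theta)$. Otherwise take for
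$\bc$ the last node in the relevant row of the table. All other nodes in
that row have smaller defect, so \eqref{eq:nodes} has valuation
$L+\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
None of (I)--(III) allows $h=p^s$, so $E_r$ is the least cost of a node.
At a level $j\le s$ the cheapest node is $(1,p^j)$, and by \eqref{eq:cost}
any node of level $j>s$ costs more than $(1,p^s)$.
\end{proof}

\section{Nonnilpotent residual matrices}\label{sec:non}
Consider a primary part $\barA_g$ with $g\ne T$, in the notation of
Proposition~\ref{prop:primary}, and put $h=\lambda_1$. Expand $(I-X)^N$
by the binomial theorem and apply \eqref{eq:ghost} to $X$. This gives
$\Psi_N(X)=\sum_{k,i}\Phi_i(\pi^kW_{k,i})$, where
\begin{equation}\label{eq:Phi}
 \Phi_i(w)=\sum_{l\ge1}(-1)^{il}\,i\binom N{il}w^l
 =-\sum_{l\ge1}\frac Nl\,\theta_N(il)\,w^l,\qquad
 \theta_N(M)=\prod_{0<k<M}\Bigl(1-\frac Nk\Bigr).
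\end{equation}
Thus $\Psi_N(X)$ is a sum of values $\Phi_i(w)$ with $i\le h\,\vp(w)$.
Conversely, if $i\le h$ and $w\in\pi\OO'$, then
Proposition~\ref{prop:lifts} gives a lift $X$ with $\det(I-tX)=1-wt^i$,
and for it $\Psi_N(X)=\Phi_i(w)$.

The integer $\theta_N(M)$ is congruent to $1$ modulo $p$ for $M\le N$, and
is zero for $M>N$. So the $l$th term of \eqref{eq:Phi} is present only
when $il\le N$, and then it has valuation
\begin{equation}\label{eq:term}
 l\,\vp(w)+e(n-v_p(l))\ge C_n.
\end{equation}
Equality holds exactly when $\vp(w)=1$ and $l=p^a$ with $a\in I_n$, where
$I_n$ is the set of indices attaining the minimum that defines $C_n$.
The successive differences $(p-1)p^a-e$ of the candidates for $C_n$ are
strictly increasing. Hence either $I_n$ has one element, or
$I_n=\{a,a+1\}$ and $e=(p-1)p^a$. Also
$C_{n+1}=\min\{C_n+e,p^{n+1}\}>C_n$, so the first term of
\eqref{eq:primary} has valuation greater than $C_n$. For the nilpotent
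primary part, every node satisfies
\begin{equation}\label{eq:nodeC}
 \operatorname{cost}(k,p^j)\ge C_n+(k-1)p^{n-j}.
\end{equation}
It follows that $E_r\ge C_n$ for every class.

Since $T^{p-1}+\eta^{-1}$ is separable, the matrix identity in
\eqref{eq:exception} says that $h_0<p^b$, and that every nonzero eigenvalue
is a root of this polynomial and has Jordan blocks of size at most $p^b$.

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Suppose that $E_r>C_n$. Take any primary part with $g\ne T$, and let
$\FF$ be the residue field of $K'$. The lifts with
$\det(I-tX)=1-\pi xt^i$ show that
\[
 \sum_{a\in I_n,\ ip^a\le N}\eta^{n-a}
 \Tr_{\FF/\FF_q}\bigl(\overline\zeta^Nx^{p^a}\bigr)=0
 \qquad(1\le i\le h,\ x\in\FF).
\]
Such a sum cannot consist of exactly one term. Taking $i=1$, we get
$I_n=\{a,a+1\}$, $e=(p-1)p^a$, and $n=a+b+1$ with $b\ge0$. For $i=p^b+1$
there would be exactly one term, so $h\le p^b$. The identity for $i=1$ is
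equivalent to
\[
 \eta\Tr_{\FF/\FF_q}\bigl(\overline\zeta^Nx\bigr)
 =-\Tr_{\FF/\FF_q}\bigl(\overline\zeta^Nx^p\bigr)\qquad(x\in\FF).
\]
Multiplying $x$ by $\xi\in\FF_q$ multiplies the two sides by $\xi$ and
$\xi^p$, so $f=1$. The left side then equals
$\Tr_{\FF/\FF_p}(\eta\overline\zeta^{pN}x^p)$. Hence
$\eta\overline\zeta^{pN}=-\overline\zeta^N$, that is,
$\overline\zeta^{p-1}=-\eta^{-1}$. Finally, if $h_0\ge p^b$, the nilpotent
part has a lift $A$ with $\det(I-tA)=1-\pi t^{p^b}$, and then
$\vp(D_r(A))=eb+p^{a+1}=C_n$. So $h_0<p^b$, and \eqref{eq:exception} holds.
\end{proof}

From now on let $f=1$, $e=(p-1)p^a$, $n=a+b+1$, and
$\overline\zeta^{p-1}=c$. Then $\widetilde c=\zeta^{p-1}$ lies in
$\ZZ_p^\times$, and $C_n=eb+p^{a+1}$. The valuation \eqref{eq:term}
exceeds $C_n$ by
\begin{equation}\label{eq:excess}
 l\,\vp(w)+e(a-v_p(l))-p^a,
\end{equation}
which we call the \emph{excess} of the $l$th term.

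\begin{lemma}\label{lem:scalar}
If $w\in\pi\OO'$ and $i\le p^b\vp(w)$, then
$\vp\bigl(\Tr_{K'/K}(\zeta\Phi_i(w))\bigr)\ge C_n+\rho_K$. Equality holds
for $i=1$ and a suitable $w$. Moreover $\rho_K\ge1$, and
\begin{equation}\label{eq:closed}
 \rho_K=\min\{p^a,\ \vp(u^{p-1}-1)\}\qquad\text{if $p>2$}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{The case $p>2$ or $a=0$.}
If $v_p(l)<a$, the excess is greater than $e-p^a\ge p^a$. If
$v_p(l)\ge a$, it is a multiple of $p^a$. So only the terms of excess zero
survive modulo $\pi^{C_n+p^a}$. There are none if $\vp(w)\ge2$. If
$\vp(w)=1$, then $i\le p^b$ and both $l=p^a$ and $l=p^{a+1}$ are present.
Let $\omega$ be the Teichm\"uller representative of $(w/\pi)^{p^a}$. By
\eqref{eq:powers}, in either case
$\Phi_i(w)\equiv-\pi^{C_n}u^b(u\omega+\omega^p)$. Invariance of the trace
under Frobenius gives
$\Tr_{K'/K}(\zeta\omega)=\widetilde c\,\Tr_{K'/K}(\zeta\omega^p)$, whence
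\begin{equation}\label{eq:odd}
 \Tr_{K'/K}(\zeta\Phi_i(w))\equiv
 -\pi^{C_n}u^b\,(u+\widetilde c^{\,-1})\Tr_{K'/K}(\zeta\omega)
 \pmod{\pi^{C_n+p^a}}.
\end{equation}
For $w=-\pi\beta$ the last trace is a unit. Indeed, the nonzero linear form
$x\mapsto\Tr_{\FF/\FF_p}(\overline\zeta x)$ on the residue field $\FF$ of
$K'$ is multiplied by $c^{-1}$ when $x$ is replaced by $x^p$, so it
vanishes at no element of a normal basis. When $b=0$ we have
$\Phi_1(-\pi\beta)=(1+\pi\beta)^{p^{a+1}}-1$. Comparison with
\eqref{eq:rho} therefore gives
$\rho_K=\min\{p^a,\vp(u+\widetilde c^{\,-1})\}\ge1$; for $p=2$, $a=0$ both
sides equal $1$. Now \eqref{eq:odd} yields the bound and the case of
equality. For odd $p$, the element $-\widetilde c^{\,-1}$ is the $(p-1)$st
root of unity congruent to $u$, and \eqref{eq:closed} follows.

\emph{The case $p=2$, $e=2^a\ge2$.}
Here $K'=K$, $\zeta=1$, and $N=2^{b+1}e$. Write $l=2^xe\,l'$ with $l'$ odd
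and $x\in\ZZ$. The excess \eqref{eq:excess} is then
$e(2^xl'\vp(w)-x-1)$. If $l'\vp(w)\ge3$, it is at least $3e/2$, with
equality only for $l'\vp(w)=3$ and $x=-1$. The terms of excess less than
$3e/2$ are among the following.
\begin{center}\small
\begin{tabular}{@{}c@{\qquad}ccccc@{\qquad}cc@{}}\toprule
$\vp(w)$&$1$&$1$&$1$&$1$&$1$&$2$&$2$\\
$l$&$e/4$&$e/2$&$e$&$2e$&$4e$&$e/2$&$e$\\\midrule
excess&$5e/4$&$e/2$&$0$&$0$&$e$&$e$&$e$\\\bottomrule
\end{tabular}
\end{center}

Consider first $F(w)=(1-w)^{2e}-1$, which is $\Phi_1(w)$ for $b=0$. We
have just seen that $\vp(F(w))\ge2e+3e/2$ when $\vp(w)\ge3$, with equality
for $w=\pi^3$. The units whose $2e$th power is congruent to $1$ modulo
$\pi^{2e+\rho_K}$ therefore form a group containing $1+\pi^3\OO$ and, by
\eqref{eq:rho}, $1+\pi$. These generate $1+\pi\OO$, because
$(1+\pi)^2\equiv1+\pi^2\pmod{\pi^3}$. Hence
\begin{equation}\label{eq:F}
 \vp(F(w))\ge2e+\rho_K\qquad(w\in\pi\OO),
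\end{equation}
with equality for $w=-\pi$ or $w=\pi^3$. For any $b$, the element
$\Phi_1(w)=(1+F(w))^{2^b}-1$ has valuation $eb+\vp(F(w))$, since
$\vp(F(w))>e$. This settles the case of equality. The table also shows
that $\pi^{-2e}F(-\pi)\equiv u+1\pmod{\pi^{e/2}}$. Thus
$\min\{e/2,\rho_K\}=\min\{e/2,\vp(u+1)\}$, and as $\rho_K\le3e/2$,
\begin{equation}\label{eq:rhobound}
 1\le\rho_K\le e+\min\{e/2,\vp(u+1)\}.
\end{equation}

Now compare $\Phi_i(w)$ with $2^bF(w)$ modulo $\pi^{C_n+3e/2}$. By
\eqref{eq:Phi},
\[
 2^bF(w)-\Phi_i(w)=\sum_{l\ge1}\frac Nl
 \bigl(\theta_N(il)-\theta_{2e}(l)\bigr)w^l.
\]
In each column of the table with $l\ne4e$ we have $l\,\vp(w)\le2e$, hence
$il\le N$. Both values of $\theta$ are then odd, and subtracting them adds
at least $e$ to the excess. This leaves only $\vp(w)=1$ and $l=e,2e,4e$.
By its definition, $\theta_N(M)$ is congruent modulo $4$ to $1$ for
$M\le N/2$ and to $-1$ for $N/2<M\le N$; the same holds with $2e$ in place
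of $N$. So the term $l=e$ drops out, and if $2i>2^b$ the other two drop
out as well. If $2i\le2^b$, then by \eqref{eq:powers} they contribute
\[
 2^{b+1}w^{2e}+2^{b-1}w^{4e}\equiv\pi^{C_n+e}u^{b-1}(u+1)^2
 \pmod{\pi^{C_n+3e/2}}.
\]
By \eqref{eq:rhobound}, we have $\Phi_i(w)\equiv2^bF(w)$ modulo
$\pi^{C_n+\rho_K}$ in all cases. The bound now follows from \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For a primary part with $g\ne T$ we have $h\le p^b$, and both $\zeta^N$ and
$\zeta^{pN}$ lie in $\ZZ_p^\times\zeta$. By Lemma~\ref{lem:scalar}, the
least valuation of $\Tr_{K'/K}(\zeta^N\Psi_N(X))$ is $C_n+\rho_K$. The same
lemma with $b+1$ in place of $b$ shows that the other term of
\eqref{eq:primary} has valuation at least $C_n+e+\rho_K$. Hence
$E_r(K,\barA_g)=C_n+\rho_K$.

The nilpotent part, if present, has exponent $L_{h_0,e}(n)$ unless it
satisfies one of (I)--(III). In those cases the cheapest node $(\ell,p^j)$
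has $\ell\ge2$ and $p^{n-j}\ge8e$, so \eqref{eq:nodeC} gives
$L_{h_0,e}(n)>C_n+\rho_K$, and the correction \eqref{eq:answer} does not
affect the minimum. Proposition~\ref{prop:primary} now gives the formula
for $E_r$. A node of cost $C_n$ would be $(1,p^b)$ or $(1,p^{b+1})$, and
neither is a node when $h_0<p^b$. Since $\rho_K\ge1$, it follows that
$E_r>C_n$.

By \eqref{eq:closed}, $\rho_K$ does not depend on $\zeta$ or $\beta$.
A change of uniformizer leaves $\eta$ unchanged, since $q-1$ divides $e$.
Thus $C_n+\rho_K$, being the value of $E_r$ for the companion matrix of
$T^{p-1}+\eta^{-1}$, does not depend on $\pi$.
\end{proof}

\section{Dependence on the local field}\label{sec:field}
Tao and Guo \cite[\S5]{TaoGuo} showed by examples with $p=2$ that $E_r$
can vary among fields with the same $(p,e,f)$, even for a fixed residual
class and a fixed $r$. For odd $p$, formula \eqref{eq:closed} shows that
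$\rho_K$ takes every value between $1$ and $p^a$.

\begin{example}
Let $p$ be odd, $e=(p-1)p^a$, and $1\le k\le p^a$. Let $K=\QQ_p(\pi)$,
where $\pi$ is a root of the Eisenstein polynomial $T^e-pT^k-p$. Then
$u=(1+\pi^k)^{-1}$, so $\eta=1$ and $\rho_K=k$. If $\barA$ is the companion
matrix of $T^{p-1}+1$ over $\FF_p$, then Theorem~\ref{thm:exact} gives
\[
 E_r(K,\barA)=C_{r-1}+k\qquad(r\ge a+2).
\]
Neither the residual class nor the triple $(p,e,f)$ depends on $k$.
\end{example}

\begin{thebibliography}{9}
\bibitem{Arnold}
V.~I. Arnold, \emph{On the matricial version of Fermat--Euler congruences},
Japan. J. Math. \textbf{1} (2006), 1--24.

\bibitem{Deligne}
P.~Deligne, \emph{Extended Euler congruence},
Funct. Anal. Other Math. \textbf{2} (2009), 249--250.

\bibitem{Hazewinkel}
M.~Hazewinkel, \emph{Witt vectors. Part 1}, arXiv:0804.3888.

\bibitem{Keating}
K.~Keating, \emph{Extensions of local fields and elementary symmetric
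polynomials}, arXiv:1608.07350.

\bibitem{MazurPetrenko}
M.~Mazur and B.~V. Petrenko, \emph{Generalizations of Arnold's version of
Euler's theorem for matrices}, Japan. J. Math. \textbf{5} (2010), 183--189.

\bibitem{Rybakov}
S.~Rybakov, \emph{Finite group subschemes of abelian varieties over finite
fields}, Finite Fields Appl. \textbf{29} (2014), 132--150.

\bibitem{Steinlein}
H.~Steinlein, \emph{Fermat's little theorem and Gauss congruence: matrix
versions and cyclic permutations}, Amer. Math. Monthly \textbf{124} (2017),
548--553.

\bibitem{TaoGuo}
Wei Tao and Guo Xuejun, \emph{Euler trace congruences over local fields},
arXiv:2611.09711 (2026).

\bibitem{Ward}
M.~Ward, \emph{The arithmetical theory of linear recurring series},
Trans. Amer. Math. Soc. \textbf{35} (1933), 600--628.
\end{thebibliography}
\end{document}
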